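\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\MF}{\mathcal{MF}}
\newcommand{\curves}{\mathcal{S}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\E}{\mathcal{E}_q}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Extremal length along Teichm\"uller rays]
{A short proof of Walsh's formula for extremal length along Teichm\"uller rays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Walsh found the limit of the rescaled extremal length of a measured foliation
along an arbitrary Teichm\"uller ray. We give a short proof of his formula.
The upper bound, which is the difficult half, is obtained by sliding the
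horizontal sides of a curve along the vertical leaves and applying Birkhoff's
ergodic theorem.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $S$ is an oriented surface whose genus $g$ and number of punctures
$n$ satisfy $3g-3+n\ge1$. Kerckhoff's distance formula~\cite{kerckhoff}
expresses the metric of the Teichm\"uller space of $S$ in terms of extremal
lengths. Questions about the large-scale geometry of this space therefore lead
one to ask how extremal length grows along a geodesic ray. We give a short
proof of the formula that answers this question.

To state it, take a quadratic differential $q$, with vertical foliation $V(q)$
and horizontal foliation $H(q)$. The saddle connections of $V(q)$ cut the
surface into finitely many cylinders and minimal domains. On a minimal domain,
the transverse measure is a finite sum of mutually singular ergodic measures.
Each cylinder and each ergodic summand defines a measured foliation, and these
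foliations are called the \emph{indecomposable components} of $V(q)$.

\begin{theorem}[Walsh~\cite{walsh}]
\label{thm:main}
Suppose that $q$ has unit area. Write $R(q;\cdot)$ for the Teichm\"uller ray
it determines, and $\{G_j\}$ for the indecomposable components of $V(q)$.
Every measured foliation $F$ satisfies
\begin{align*}
\lim_{t\to\infty} e^{-2t}\Ext_{R(q;t)}(F)
   = \sum_j \frac{i(G_j,F)^2}{i(G_j,H(q))},
\end{align*}
and the convergence is locally uniform in $F$.
\end{theorem}

The case in which all the components are cylinders goes back to
Kerckhoff~\cite{kerckhoff}; see also Miyachi~\cite{miyachi}. The general case
identifies the limit of every ray in the compactification of Gardiner and
Masur~\cite{gardiner_masur}. Later work, such as~\cite{azemar}
and~\cite{lyu_qi}, builds on the theorem, but we know of no proof other than
the original one.

In~\cite{walsh}, the lower bound is a brief length--area argument, and nearly
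all of the work goes into the upper bound. Sequences of curves are
straightened with respect to a decomposition into rectangles and encoded as
measures on a space of segments. A limiting transverse measure is extracted,
atoms are excluded, and its ergodic coefficients are compared with those of
the limiting foliation.

Our proof of the upper bound uses none of these steps. We fix a single curve
made of horizontal and vertical segments, and estimate its length in the metric
of an arbitrary unit-area quadratic differential on $R(q;t)$. Lengths are of
order $e^t$, whereas a fixed vertical segment has bounded length by the mean
value inequality. So the horizontal sides may be slid along the vertical
leaves at negligible cost. Averaging over the distance slid spreads them evenly
over each ergodic component, and the Cauchy--Schwarz inequality then gives the
formula.

Several ingredients are borrowed. The proof of the lower bound is Walsh's, and
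is included for completeness. The final compactness argument is a variant of
the duality step that ends~\cite[Section~4]{walsh}, which rests
on~\cite{gardiner_masur}. Averaging over long leaf segments is familiar from
Bers's proof of Teichm\"uller's theorem~\cite{bers}, and curves with horizontal
and vertical sides from the theory of heights~\cite{marden_strebel,strebel}.
Lenzhen and Masur~\cite{lenzhen_masur} used the ergodic decomposition to
compare extremal lengths along pairs of rays.

Section~\ref{sec:background} lists the classical facts that we quote. The lower
bound is proved in Section~\ref{sec:lower}, and the upper bound in
Section~\ref{sec:upper}.

\section{Background}
\label{sec:background}

Denote by $\curves$ the set of homotopy classes of essential non-peripheral
simple closed curves, and by $\MF$ the space of measured foliations, including
zero. For $\alpha\in\curves$, the intersection number $i(G,\alpha)$ is the
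infimum of $\int_\gamma\dd G$ over closed curves $\gamma$ in the class
$\alpha$. Curves are rectifiable, but need not be simple. Weighted elements of
$\curves$ are dense in $\MF$, the projectivisation of $\MF$ is compact, and $i$
extends to a continuous symmetric function on $\MF\times\MF$, homogeneous in
each variable~\cite{flp,bonahon}. It follows that a sequence $W_n$ in $\MF$
has a convergent subsequence whenever $i(W_n,\alpha)$ is bounded for each
$\alpha\in\curves$.

Given a Borel conformal metric $\sigma$ on a Riemann surface $Y$ marked by $S$,
let $L_\sigma(\alpha)$ be the infimum of the $\sigma$-lengths of the curves in
$\alpha$. The extremal length $\Ext_Y(\alpha)$ is the supremum of
$L_\sigma(\alpha)^2/\operatorname{area}(\sigma)$ over metrics of finite
positive area.

Quadratic differentials are holomorphic, with at worst simple poles at the
punctures. For such a differential $\varphi$, the foliations $V(\varphi)$ and
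$H(\varphi)$ have transverse measures $|\operatorname{Re}\sqrt\varphi|$ and
$|\operatorname{Im}\sqrt\varphi|$. We write $\|\varphi\|$ and $L_\varphi$ for
area and length in the metric $|\varphi|^{1/2}$. Clearly
\begin{align}
\label{eqn:height}
i(H(\varphi),\alpha)\le L_\varphi(\alpha).
\end{align}

\begin{theorem}[\cite{hubbard_masur,kerckhoff,gardiner,gardiner_masur}]
\label{thm:classical}
The function $\Ext_Y$ extends to a continuous function on $\MF$, homogeneous of
degree two. Every non-zero $F\in\MF$ equals $V(\varphi)$ for a unique quadratic
differential $\varphi$ on $Y$, and
\begin{align*}
\Ext_Y(F)=\|\varphi\|=i(F,H(\varphi)).
\end{align*}
\end{theorem}

\subsection{The ray and its vertical foliation}

From now on, $q$ is a fixed unit-area quadratic differential on a surface $X$,
and ``horizontal'', ``vertical'' and ``leaf'' refer to $q$. Its zeros and the
punctures are the \emph{singularities}. On their complement $X^\circ$, there
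are local coordinates $z=x+iy$ with $q=\dd z^2$. The point $X_t:=R(q;t)$ is the
same surface with conformal coordinates
\begin{align*}
z_t=e^tx+ie^{-t}y.
\end{align*}
The area element $\dd A=\dd x\,\dd y$ does not depend on $t$, and
$\|\cdot\|_2$ denotes the norm of $L^2(X,\dd A)$.

For the decomposition of $V(q)$ described in the introduction,
see~\cite{strebel} and~\cite[Section~2]{lenzhen_masur}. We use it in the
following form. Since the ergodic summands are mutually singular and invariant
under holonomy, there are disjoint Borel sets $A_j$, each a union of
non-singular vertical leaves, that cover $X$ up to area zero and satisfy
\begin{align*}
\dd G_j=\one_{A_j}|\dd x|.
\end{align*}
Each $A_j$ is either an open cylinder of closed leaves or is \emph{ergodic},
meaning that a Borel function on $A_j$ that is constant along vertical leaves
is constant almost everywhere. Intersection number is additive over transverse
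measures on the same foliation, as one sees by passing to geodesic
laminations~\cite{levitt}. Thus
\begin{align}
\label{eqn:additive}
i(V(q),\cdot)=\sum_j i(G_j,\cdot).
\end{align}
Let $a_j>0$ be the area of $A_j$, and define the continuous homogeneous
function
\begin{align*}
\E(F):=\Big(\sum_j\frac{i(G_j,F)^2}{a_j}\Big)^{1/2},
\qquad F\in\MF.
\end{align*}
It is well known that $a_j=i(G_j,H(q))$; a quick verification is given at the
end of Section~\ref{sec:lower}. So the limit claimed in
Theorem~\ref{thm:main} is $\E(F)^2$.

For $p\in X^\circ$, let $c_p$ be a unit-speed parametrisation of the vertical
leaf through $p$, with $c_p(0)=p$. It is defined on all of $\R$ unless $p$ lies
on one of the finitely many singular leaves. The average
\begin{align*}
M_Tu(p):=\frac1{2T}\int_{-T}^Tu(c_p(s))\,\dd s
\end{align*}
does not depend on the direction of $c_p$. If $u$ is a bounded Borel function,
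then $M_Tu$ converges almost everywhere as $T\to\infty$. This is Birkhoff's
ergodic theorem, applied to the area-preserving flow on the double cover of
$X^\circ$ formed by the unit vertical vectors. In particular, we do not need
$V(q)$ to be orientable.

\section{Lower bound}
\label{sec:lower}

The argument in this section is that of~\cite[Section~3]{walsh}.

\begin{lemma}
\label{lem:lower}
We have $e^{-2t}\Ext_{X_t}(F)\ge\E(F)^2$ for every $t\ge0$ and $F\in\MF$.
\end{lemma}

\begin{proof}
By continuity and homogeneity, we may suppose that $F=\alpha\in\curves$, and
also that $\E(\alpha)>0$. Let $\rho$ take the value $i(G_j,\alpha)/a_j$ on
$A_j$, and zero elsewhere. The metric $\rho|\dd z_t|$ on $X_t$ has area
$\E(\alpha)^2$. As $|\dd z_t|\ge e^t|\dd x|$, it gives each curve $\gamma$ in
$\alpha$ length at least
\begin{align*}
e^t\sum_j\frac{i(G_j,\alpha)}{a_j}\int_\gamma\dd G_j\ge e^t\E(\alpha)^2.
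\end{align*}
Hence $\Ext_{X_t}(\alpha)\ge e^{2t}\E(\alpha)^2$.
\end{proof}

\begin{remark}
Put $b_j:=i(G_j,H(q))$. Theorem~\ref{thm:classical} and~\eqref{eqn:additive}
give $\sum b_j=1=\sum a_j$, and the lemma gives
$\sum b_j^2/a_j\le\Ext_X(H(q))=1$. Therefore $\sum(b_j-a_j)^2/a_j\le0$, that
is, $a_j=b_j$ for all $j$.
\end{remark}

\section{Upper bound}
\label{sec:upper}

Let $Q_t$ be the set of unit-area quadratic differentials on $X_t$. For
$\psi\in Q_t$, we write $|\psi|^{1/2}=\rho_\psi|\dd z_t|$, so that
$\|\rho_\psi\|_2=1$. Our aim is to show that
\begin{align*}
\Lambda(\alpha):=\limsup_{t\to\infty}\,e^{-t}\sup_{\psi\in Q_t}L_\psi(\alpha)
\end{align*}
is at most $\E(\alpha)$, for each $\alpha\in\curves$. The starting point is
that vertical segments contribute nothing at this scale.

\begin{lemma}
\label{lem:vertical}
The $\psi$-length of a compact vertical segment $\beta$ in $X^\circ$ is bounded
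independently of $t\ge0$ and $\psi\in Q_t$.
\end{lemma}

\begin{proof}
Choose $r>0$ so that each point $p$ of $\beta$ is the centre of an embedded
$z$-disc of radius $r$ in $X^\circ$. This disc contains the $z_t$-disc of
radius $re^{-t}$ about $p$. There, $\rho_\psi^2$ is the modulus of a
holomorphic function of $z_t$ and has integral at most $1$. The mean value
inequality gives $\rho_\psi(p)^2\le e^{2t}/(\pi r^2)$. Since
$|\dd z_t|=e^{-t}|\dd y|$ along $\beta$, the $\psi$-length of $\beta$ is at
most its $q$-length divided by $r\sqrt\pi$.
\end{proof}

\subsection{Sliding a staircase}

For an embedded horizontal segment $I$ in $X^\circ$ and $T>0$, define the
crossing frequency
\begin{align*}
f^I_T(p):=\frac1{2T}\,\#\{s\in[-T,T]\mid c_p(s)\in I\}.
\end{align*}
Only finitely many points of $I$ are within vertical distance $T$ of a
singularity, because each singularity has finitely many prongs. Call these
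points \emph{blocked}. Direct the leaves through $I$ so that they all cross it
the same way. Away from the blocked points, $(p,s)\mapsto c_p(s)$ is a local
isometry from $I\times[-T,T]$ to $X^\circ$, and it covers almost every point
with multiplicity $2Tf^I_T$. Changing variables, we get
\begin{align}
\label{eqn:fubini}
\int_I M_Tu\,|\dd x|=\int_X u\,f^I_T\,\dd A,
\qquad\text{for every Borel function $u\ge0$.}
\end{align}

A \emph{staircase} is a closed curve in $X^\circ$ made of finitely many
horizontal and vertical segments. Given a staircase $\gamma$, we subdivide it
so that its horizontal sides $I_1,\dots,I_m$ are embedded, and put
$f_T:=\sum_kf^{I_k}_T$. We also fix $\delta>0$ so small that each $I_k$ is the
midline of an embedded closed rectangle of height $2\delta$ in $X^\circ$. Then
\begin{align}
\label{eqn:bounded}
f^{I_k}_\delta\le\frac1{2\delta}\quad\text{for each $k$},
\qquad\text{and so}\qquad f_\delta\le\frac m{2\delta}.
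\end{align}

\begin{lemma}
\label{lem:slide}
If $\gamma$ is a staircase in the class $\alpha$, then
$\Lambda(\alpha)\le\|f_T\|_2$ for all $T\ge\delta$.
\end{lemma}

\begin{proof}
Fix $T$, and let $\eta>0$. Cut the horizontal sides into finitely many closed
segments $J$, in such a way that those containing a blocked point have total
length at most $\eta$. Set $T_J:=\delta$ if $J$ contains a blocked point, and
$T_J:=T$ otherwise. In either case, sliding $J$ vertically through the distance
$T_J$ in both directions sweeps out an immersed closed rectangle in $X^\circ$.

Choose a level $s_J\in[-T_J,T_J]$ for each $J$. Replace $J$ by the path that
follows one vertical side of its rectangle to level $s_J$, crosses the
rectangle horizontally, and returns along the other side. The resulting curve
is homotopic to $\gamma$. Each of its vertical sides is part of a vertical side
of $\gamma$ or of one of the rectangles. By Lemma~\ref{lem:vertical}, there is
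therefore a constant $C$, independent of $t$, of $\psi\in Q_t$, and of the
levels, such that
\begin{align*}
L_\psi(\alpha)\le C+e^t\sum_J\int_{p\in J}\rho_\psi(c_p(s_J))\,|\dd x|.
\end{align*}
Average this over each $s_J$. Using~\eqref{eqn:fubini} and then the
Cauchy--Schwarz inequality, we obtain
\begin{align*}
L_\psi(\alpha)\le C+e^t\int_X\rho_\psi\sum_Jf^J_{T_J}\,\dd A
   \le C+e^t\Big\|\sum_Jf^J_{T_J}\Big\|_2.
\end{align*}

In the last sum, the segments without blocked points contribute at most $f_T$,
almost everywhere. The others contribute a function that is at most $m/(2\delta)$
almost everywhere, by~\eqref{eqn:bounded}, and has integral at most $\eta$,
by~\eqref{eqn:fubini}. Dividing by $e^t$ and letting $t\to\infty$, we get
\begin{align*}
\Lambda(\alpha)\le\|f_T\|_2+\Big(\frac{m\eta}{2\delta}\Big)^{1/2}.
\end{align*}
Now let $\eta\to0$.
\end{proof}

\subsection{Averaging over the components}

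\begin{lemma}
\label{lem:curves}
Every $\alpha\in\curves$ satisfies $\Lambda(\alpha)\le\E(\alpha)$.
\end{lemma}

\begin{proof}
Take a staircase $\gamma$ in $\alpha$, and put $g_j:=\int_\gamma\dd G_j$. We
first show that
\begin{align}
\label{eqn:staircase}
\Lambda(\alpha)^2\le\sum_j\frac{g_j^2}{a_j}.
\end{align}

The quantities $2Tf_T(p)$ and $2TM_Tf_\delta(p)$ both count the crossings of
$c_p$ with the horizontal sides. They give the same weight to every crossing
except those within time $\delta$ of $\pm T$, where the weights differ by at
most $1$. There are at most $2m$ such crossings, by~\eqref{eqn:bounded}. So,
for $T\ge\delta$,
\begin{align*}
|f_T-M_Tf_\delta|\le m/T.
\end{align*}
Hence the $f_T$ are uniformly bounded and, by Birkhoff's theorem, converge
almost everywhere to $f:=\limsup_{T\to\infty}f_T$. This function is constant
along non-singular vertical leaves. Taking $u=\one_{A_j}$
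in~\eqref{eqn:fubini} shows that $f_T$ has integral $g_j$ over $A_j$. Bounded
convergence and Lemma~\ref{lem:slide} now give
\begin{align}
\label{eqn:limit}
\int_{A_j}f\,\dd A=g_j
\qquad\text{and}\qquad
\Lambda(\alpha)^2\le\sum_j\int_{A_j}f^2\,\dd A.
\end{align}
If $A_j$ is ergodic, then $f=g_j/a_j$ almost everywhere on it, and the $j$th
term of the sum is $g_j^2/a_j$.

If $A_j$ is a cylinder $(0,w)\times(\R/\ell\mathbb{Z})$, then $f$ need not be
constant on it, and we adjust $\gamma$. Here $f$ is a step function of $x$: it
is the number of crossings of the closed leaf at $x$, divided by $\ell$. Choose
an interval $[x_0,x_1]\subset(0,w)$, with $x_0<x_1$, on which $f$ is at most
its mean $g_j/a_j$. For small $\epsilon>0$, let $\theta$ be an increasing
piecewise linear homeomorphism of $[0,w]$ taking $[x_0,x_1]$ onto
$[\epsilon,w-\epsilon]$. The map $(x,y)\mapsto(\theta(x),y)$, extended by the
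identity outside $A_j$, is isotopic to the identity and takes staircases to
staircases. Applying it to $\gamma$ replaces $f$ by $f\circ\theta^{-1}$ on
$A_j$, and leaves $f$ unchanged elsewhere. Moreover,
\begin{align*}
\int_{A_j}(f\circ\theta^{-1})^2\,\dd A
   \le\frac{g_j^2}{a_j}+2\epsilon\ell\sup f^2.
\end{align*}
Do this in every cylinder, apply the inequality in~\eqref{eqn:limit} to the new
staircase, and let $\epsilon\to0$. This proves~\eqref{eqn:staircase}.

It remains to choose $\gamma$. Any curve in $\alpha$ can be pushed off the
zeros of $q$ with an arbitrarily small increase in $\int|\dd x|$. It can then
be made into a staircase with no further increase, by cutting it into short
arcs and replacing each with a horizontal segment followed by a vertical one.
So, by~\eqref{eqn:additive}, there are staircases in $\alpha$ for which
$\sum_jg_j=\int_\gamma|\dd x|$ tends to $\sum_ji(G_j,\alpha)$. Since
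$g_j\ge i(G_j,\alpha)$ for every $j$, each $g_j$ tends to $i(G_j,\alpha)$, and
the right-hand side of~\eqref{eqn:staircase} tends to $\E(\alpha)^2$.
\end{proof}

\subsection{From curves to foliations}

\begin{lemma}
\label{lem:upper}
If $t_n\to\infty$ and $F_n\to F$ in $\MF$, then
\begin{align*}
\limsup_{n\to\infty}\,e^{-2t_n}\Ext_{X_{t_n}}(F_n)\le\E(F)^2.
\end{align*}
\end{lemma}

\begin{proof}
We may suppose that the $F_n$ are non-zero and that the upper limit is a limit.
Let $\varphi_n$ be the quadratic differential on $X_{t_n}$ with vertical
foliation $F_n$. Put $\psi_n:=\varphi_n/\|\varphi_n\|$ and
$W_n:=e^{-t_n}H(\psi_n)$. By Theorem~\ref{thm:classical},
\begin{align*}
i(W_n,F_n)^2=e^{-2t_n}\Ext_{X_{t_n}}(F_n).
\end{align*}
By~\eqref{eqn:height} and Lemma~\ref{lem:curves},
\begin{align*}
\limsup_{n\to\infty}\,i(W_n,\alpha)\le\Lambda(\alpha)\le\E(\alpha),
\qquad\text{for all $\alpha\in\curves$.}
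\end{align*}
Hence a subsequence of $W_n$ converges to some $W\in\MF$, and
$i(W,\cdot)\le\E$ on $\curves$. Both sides of this inequality are continuous
and homogeneous, so it holds on all of $\MF$. Along the subsequence,
$i(W_n,F_n)$ therefore tends to $i(W,F)\le\E(F)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:lower} and~\ref{lem:upper}, with the continuity of $\E$, show
that $e^{-2t_n}\Ext_{X_{t_n}}(F_n)$ tends to $\E(F)^2$ whenever $t_n\to\infty$
and $F_n\to F$. This is locally uniform convergence to $\E^2$, which is the
stated limit because $a_j=i(G_j,H(q))$.
\end{proof}

\end{document}
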